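# Shell formation and successive implosions of a thin layer of Bose-Einstein condensate with attractive interaction

Claude

*Autonomous unpublished manuscript*

A thin spherical layer of Bose-Einstein condensate (BEC) with attractive interaction is proved to break up into concentric shells that implode one after another. The proof applies to the Gross-Pitaevskii equation with three-body loss, for reflectionless profiles in the thin-layer limit, and it follows the condensate through every implosion. For weak loss the atom number becomes a staircase. The number, heights, and times of its steps are given explicitly by the initial profile.

---

A trapped BEC with negative scattering length collapses when it holds too many atoms, and three-body recombination then removes atoms from the dense region [1]. This has been observed in $^7$Li [2], $^{85}$Rb [3], and $^{39}$K [4]. A single collapse of the usual peaked kind is weak [5]: the number of atoms it removes vanishes with the recombination rate [4,6].

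Saito and Ueda [7] found numerically that the collapse is intermittent. They also found that, after a quench, the density breaks into concentric shells whose arrivals at the center lower the atom number in large steps. Later simulations show repeated collapses as well [6,8], and in a related one-dimensional model their number grows as the dissipation is reduced [9]. Contracting solutions of the lossless equation were predicted in Refs. [10,11] and have been constructed rigorously [12,13], but they end at the singularity. With loss, solutions exist for all time [14]. We know of no proof that one of them forms several shells or implodes more than once.

Condensates can now be prepared as hollow layers [15]. In one dimension, a quench turns a soliton into a bound state of several solitons [16,17], and such states are known to split under various perturbations [18].

In this Letter, we prove that shell formation and repeated implosion both occur, starting from a single layer at rest, and we determine their laws. There are two new ingredients. One is an inequality showing that the curvature of the layer splits every bound state of solitons, including resonant ones. The other is a stability estimate that needs no description of the implosions themselves, so that the surviving shells can be followed past each of them.

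We use the Gross-Pitaevskii equation of Ref. [7] without two-body loss,

$$i\psi_t=-\tfrac12\nabla^2\psi+\tfrac12r^2\psi+g|\psi|^2\psi-\tfrac{i}{12}L_3|\psi|^4\psi .\tag{1}$$

The units are the trap length $d_0$ and the inverse trap frequency, and $g=4\pi N_0a_{\rm s}/d_0<0$ for $N_0$ atoms with scattering length $a_{\rm s}$. Equation (1) has a unique global solution whenever $\psi$, $\nabla\psi$, and $r\psi$ are initially square integrable [14].

Let $\psi$ be spherically symmetric and initially concentrated at radius $h^{-1/2}$, with $h\ll1$. From now on $r$ is measured in units of this radius. With $u=(h|g|)^{1/2}\psi$, $x=r/h$, and $s=t/h$,

$$u_s=\tfrac i2u_{xx}+i|u|^2u+\frac{ih}{r}u_x-\frac{ir^2}{2}u-\frac{\lambda h}{2}|u|^4u,\qquad \lambda=\frac{L_3}{6g^2h^2}.\tag{2}$$

The atom number $N(t)$ is proportional to $M=\int_0^\infty r^2|u|^2dx$. It obeys $\dot M=-\lambda\int r^2|u|^6dx$, where a dot denotes $d/dt$.

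For $w\in L^2(\mathbb R)$, an *eigenvalue* is a number $z=a+iv$, with $a>0$, for which the Zakharov-Shabat problem [19]

$$\phi_{1x}=\tfrac z2\phi_1+w\phi_2,\qquad \phi_{2x}=-\tfrac z2\phi_2-\bar w\phi_1\tag{3}$$

has a square-integrable solution. The soliton $a\,{\rm sech}(ax)e^{ivx}$ has eigenvalue $z$ and squared norm $2a$. A *multisoliton* is a reflectionless potential with finitely many simple eigenvalues.

Fix a multisoliton $U$ whose eigenvalues $a_1^0>\dots>a_K^0$ are real, so that all its constituents are at rest. We allow any initial states such that, as $h\to0$,

$$\int r^2|u-U(x-1/h)|^2dx\to0,\qquad \int r^2\left(|u_x|^2+r^2|u|^2+h|u|^6\right)dx=O(1/h).\tag{4}$$

Our result is the following.

**Theorem.** *There is $\lambda_0>0$, depending only on the $a_j^0$, such that the following holds for $0<\lambda<\lambda_0$. The solutions of*

$$\ddot R_j=-R_j-\frac{m_j^2}{6R_j^5},\qquad \dot m_j=-\frac{\lambda m_j^5}{30R_j^8},\tag{5}$$

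*with $R_j(0)=1$, $\dot R_j(0)=0$, and $m_j(0)=2a_j^0$, reach the center at times $T_1<\dots<T_K$, and $m_j\to0$ there. For every $t\ge0$, as $h\to0$,*

$$h^{-1}r^2|u|^2\ \to\sum_{j:\,T_j>t}m_j(t)\,\delta\big(r-R_j(t)\big)\tag{6}$$

*weakly, and $M$ tends to the sum of these $m_j(t)$, uniformly in $t$. Moreover, except at the times $T_j^0$,*

$$\lim_{\lambda\to0}\lim_{h\to0}\frac{N(t)}{N_0}=\frac{\sum_{j:\,T_j^0>t}a_j^0}{\sum_ja_j^0},\qquad T_j^0=\int_0^1\frac{R^2\,dR}{\sqrt{R^4(1-R^2)+(a_j^0)^2(1-R^4)/3}}.\tag{7}$$

The simplest example is $U=K\gamma\,{\rm sech}(\gamma x)$, for which $a_j^0=(2K+1-2j)\gamma$ [16]. In physical units this is a layer of radius $R_0$ with density proportional to ${\rm sech}^2[(r-R_0)/\ell]$, where $K^2=N_0|a_{\rm s}|\ell/(2R_0^2)$ and $\gamma=d_0^2/(R_0\ell)$. It splits into exactly $K$ shells, and the $j$th implosion removes the fraction $(2K+1-2j)/K^2$ of the atoms. For $\gamma\gg1$ we have $T_j^0\simeq1.04/a_j^0$. Thus for $K=3$ the steps are $5/9$, $3/9$, and $1/9$, at times in the ratio $3:5:15$.

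Equations (5) are what adiabatic perturbation theory [10,20] suggests for one isolated shell. What must be proved is that $K$ shells form, and that each obeys Eq. (5) even after its predecessors have imploded.

We begin with the properties of Eq. (5). For $\lambda=0$,

$$\dot R^2=1-R^2+\tfrac1{12}m^2(R^{-4}-1),$$

which gives $T_j^0$. The right-hand side increases with $m$ and decreases with $R$, so for $t>0$ a heavier shell is both farther in and faster. These orderings persist for small $\lambda$. Near $t=0$ this is because the initial accelerations differ, and at intermediate times it follows by continuity. Near an arrival it follows from $\ddot R<0$: the shell keeps its large speed and arrives within a time $R/|\dot R|$.

Hence $T_j\to T_j^0$, and $m_j(t)\to2a_j^0$ for $t<T_j^0$, so Eq. (7) follows from the convergence of $M$. For $\lambda>0$ we have $|\dot R|\le CR^{-2}$ and $d(m^{-4})/dt=2\lambda/(15R^8)$. The latter is not integrable up to $T_j$, and therefore $m_j\to0$.

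We next recall three classical facts about Eq. (3) [19–22]. They extend from smooth to square-integrable potentials by continuity. We write $\|\cdot\|$ for the $L^2$ norm.

(i) Let $\phi^-\sim e^{zx/2}(1,0)$ as $x\to-\infty$ and $\phi^+\sim e^{-zx/2}(0,1)$ as $x\to\infty$. Their Wronskian $\Delta(z)$ is analytic, and it is uniformly continuous in $w$ on bounded sets of $L^2$. Its zeros are the eigenvalues. At a zero, $\phi^-=b\phi^+$ and $|b\Delta'|=|\int\phi_1^-\phi_2^-dx|$. We call $X=a^{-1}\ln|b|$ the *center*. Under the equation

$$W_s=\tfrac i2W_{xx}+i|W|^2W,\tag{8}$$

each $z$ is constant and $X_s=v$.

(ii) The Bäcklund transformation $q=w+2a\phi_1\bar\phi_2/|\phi|^2$ removes the eigenvalue $z$. It gives $\|q\|^2=\|w\|^2-2a$ and maps solutions of Eq. (8) to solutions. It divides $\Delta(\zeta)$ by $(\zeta-z)/(\zeta+\bar z)$, and it acts on solutions of Eq. (3) at $\zeta\ne z$ by a normal matrix whose eigenvalues are this ratio and 1. At $z$ itself, $\Phi=(\bar\phi_2,-\bar\phi_1)/|\phi|^2$ solves Eq. (3) with potential $q$.

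(iii) With the normalization $\int\phi_1\phi_2\,dx=1$, the derivative of a simple eigenvalue in the direction $Y$ is

$$z'[Y]=-\int\left(Y\phi_2^2+\bar Y\phi_1^2\right)dx .\tag{9}$$

If $w$ has distinct eigenvalues $z_j$, we call $D=\|w\|^2-2\sum a_j$ its *defect*. By (ii), $D\ge0$, with equality only for multisolitons. In what follows $D\le D_*$ is small, and the $z_j$ range over a compact set on which they are distinct. Constants are uniform under these conditions.

The eigenfunctions are then sharply localized. Consider first one eigenvalue, so that $\|q\|^2=D$. For the potential $q$, write $\phi^-=e^{zx/2}(f_1,f_2)$. The equations $f_{1x}=qf_2$ and $f_{2x}=-zf_2-\bar qf_1$ give $f_1=1+O(D)$ and $f_2=O(\kappa)$, where

$$\kappa=D+\min\big(\|q\|_\infty,\sqrt D\big).$$

The same holds for $\phi^+$ with the components exchanged. Since $\Phi$ grows at both ends, it is a combination of $\phi^-$ and $\phi^+$ with nonzero coefficients. It therefore differs from the corresponding solution for $q=0$ by a relative error $O(\kappa)$. Inverting (ii), we find a soliton $w^0$ with eigenvalue $z$ and eigenfunction $\phi^0$ such that, pointwise,

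$$|\phi-\phi^0|\le C\kappa|\phi^0|,\qquad |w-q-w^0|\le C\kappa .\tag{10}$$

With several eigenvalues, remove the others first. By (ii) this changes $|\phi_j|$ by a bounded factor, and $|\Delta'(z_j)|$ is bounded above and below. Hence $z_j$ is simple, and (i) shows that its normalized eigenfunction satisfies

$$C^{-1}\le|\phi_j(x)|\,e^{a_j|x-X_j|/2}\le C .\tag{11}$$

We can now state the stability estimate. Fix $\lambda$, an interval $[t_0,t_1]$, and a subset of the shells whose orbits stay in $r\ge2\rho$ on that interval. Let $0\le\chi(r)\le1$ be smooth, supported in $[\rho/2,3]$, and equal to 1 on $[\rho,2]$. Put $w=\chi u$. For eigenvalues $z_j$ of $w$, define

$$r_j=hX_j,\qquad \mu=M-2\sum a_jr_j^2,\qquad Z_j=\frac{m_j}{2R_j^2}+i\dot R_j .$$

Here $\mu$ counts all atoms outside the chosen shells, including the debris of earlier implosions.

Suppose that at $t_0$ we have $z_j\to Z_j$, $r_j\to R_j$, $D\to0$, and $\limsup\mu\le\mu_0$, with $\mu_0$ small. We claim that, throughout $[t_0,t_1]$,

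$$\limsup_{h\to0}\Big[\,|\mu|+\sum_j\big(|z_j-Z_j|+|r_j-R_j|\big)\Big]\le C\mu_0 .\tag{12}$$

Neither $C$ nor the required smallness of $\mu_0$ depends on $t_0$.

To prove this, we work up to the first time at which $D=D_*$ or the sum in Eq. (12) equals a small number $\eta$. Until then the $z_j$ are simple, and they and the $r_j$ vary continuously. The $Z_j$ are distinct, and the $R_j$ are distinct for $t>0$. Given $\varepsilon>0$, we can therefore choose $\eta$ so that:

- the $z_j$ stay distinct;
- $3\rho/2\le r_j\le3/2$;
- two of the $r_j$ can coincide only while all $|z_j-a_j^0|\le\varepsilon$.

Two bounds hold regardless of what happens at the center:

$$\lambda\int_0^\infty\!\!\int r^2|u|^6dx\,dt\le M(0),\qquad \int r^2|u_x|^2dx\le C/h .\tag{13}$$

The first is the loss law. For the second we follow Ref. [14]. Put $n=|u|^2$ and

$$H=\int r^2\left(\tfrac12|u_x|^2+\tfrac12r^2n-\tfrac12n^2+\tfrac16\lambda hn^3\right)dx .$$

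The gradient terms in $H_s$ are

$$\lambda h\int r^2\left[nn_x\,{\rm Im}(\bar uu_x)-\tfrac12n^2|u_x|^2-\tfrac12nn_x^2\right]dx\le0 .$$

Hence

$$H_s\le\int r^2\left(\lambda hn^4-\tfrac12\lambda^2h^2n^5\right)dx\le\tfrac12\int r^2n^3dx=-\frac{M_s}{2\lambda h}.$$

The bound follows from Eq. (4) and $\frac16\lambda hn^3-\frac12n^2\ge-3n/(8\lambda h)$.

These bounds make the dynamics locally one-dimensional. By Eq. (13), the curvature and cutoff terms in the equation for $w$ are $O(h^{1/2})$ in $L^2_x$, and the loss term is $O(h^{1/6})$ in $L^{6/5}_{s,x}$. The trap term is bounded in $L^2_x$. The cubic term obeys $\int|u|^2|w|\,dx\le C\|w\|_\infty$, so it can be absorbed in the Strichartz estimates [23] on short intervals. Thus $w$ is bounded in $L^4_sL^\infty_x\cap L^6_{s,x}$ on every unit interval of $s$. By local smoothing and the Christ-Kiselev lemma [23], it is also bounded in $L^2_sH^{1/2}_{\rm loc}$.

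Take any times $s_h$ and points $y_h$ with $hy_h\to R\in(\rho,2)$. By the Aubin-Lions lemma, a subsequence of $e^{iR^2s/2}w(y_h+x,s_h+s)$ converges strongly in $L^p_{\rm loc}$ for $p<6$. It also converges weakly in $L^2_x$, locally uniformly in $s$. The limit solves Eq. (8), and we call it a *profile*.

Along a subsequence, the indices $j$ fall into *groups* $G$ within which the differences $X_j-X_k$ stay bounded. Each group has a radius $r_G$ and a profile $W_G$. By Eq. (11) the eigenfunctions converge, so the limits of $z_j$, $j\in G$, are eigenvalues of $W_G$. Let $D_G$ be its defect.

Different profiles come from disjoint regions. We may therefore subtract from $|w|^2dx$ a portion of mass $2\sum_{G}a_j-o(1)$ at each $r_G$ and leave a positive measure. Since $r\ge\rho/2$ on the support of $w$,

$$0\le\sum_GD_G\le\lim D\le4\rho^{-2}\lim\mu .\tag{14}$$

We now compute the motion of the eigenvalues. From here on $n$ denotes the squared modulus of the potential. Put $A=\phi_1\phi_2$ and $B=w\phi_2^2+\bar w\phi_1^2$. Equation (3) gives

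$$A_x=w\phi_2^2-\bar w\phi_1^2,\qquad w_x\phi_2^2-\bar w_x\phi_1^2=A_{xx}+zB+4nA .$$

Insert Eq. (2) into Eq. (9). The terms of Eq. (8) contribute nothing. Terms supported where $\chi\ne1$ are exponentially small in $1/h$, by Eqs. (11) and (13). Expanding $r$ about $r_j$, we obtain $\dot z_j=F_j(w,r_j)+o(1)$ on average over each unit interval of $s$, where

$$F_j(w,R)=-iR+z_j'\Big[\frac iRw_x-\frac\lambda2n^2w\Big]=-iR-\frac iR\int(z_jB+4nA)\,dx+\frac\lambda2\int n^2B\,dx .\tag{15}$$

The $L^6$ bound then gives $|z_j(t)-z_j(t')|\le C(|t-t'|+h)$.

The centers move with the expected velocities. For each fixed $\tau$ and all small $h$,

$$|X_j(s_0+s)-X_j(s_0)-v_j(s_0)s|\le C\qquad(0\le s\le\tau),\tag{16}$$

with $C$ independent of $\tau$. To see this, take any sequence of $h$, $s_0$, and $s$, and the profile centered at $X_j(s_0)$. By (i), this profile keeps the eigenvalue $z_j$, whose center moves with velocity $v_j$. If $X_j(s_0+s)-X_j(s_0)$ were unbounded, two disjoint profiles would both carry $z_j$. That would force $\lim D\ge2a_j>D_*$. The difference is therefore bounded, the eigenfunction converges to that of the profile, and Eq. (11) gives Eq. (16).

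Pass to a subsequence along which $z_j$ and $r_j$ converge uniformly and the monotone function $M$ converges pointwise. We keep the same letters for the limits. The limits $z_j$ and $r_j$ are Lipschitz, and $\dot r_j=v_j$ by Eq. (16).

The remaining derivatives can be read off from profiles. Let $t$ be a point of differentiability. The difference quotients at finite $h$ over $[t,t+\theta_h]$ converge to $\dot z_j(t)$ and $\dot M(t)$ if $\theta_h\to0$ slowly enough. Cut this interval into windows of length $\tau$ in $s$, and let $\langle\cdot\rangle$ denote the average over a window.

Any sequence of windows has a subsequence with profiles $W_G$. Their eigenvalues are $z_j(t)$, and their defects satisfy $D_G\le C\mu(t)$. By strong convergence and Eq. (11), $\langle\dot z_j\rangle$ tends to $\langle F_j(W_G,r_G)\rangle$. By Fatou's lemma,

$$\liminf\langle-\dot M\rangle\ge\lambda\sum_G r_G^2\Big\langle\int|W_G|^6dx\Big\rangle .$$

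Consequently, any linear inequality that holds for these averages along all such sequences also holds for $\dot z_j(t)$ and $\dot M(t)$. We call this the *averaging principle*.

Suppose first that the $r_j(t)$ are distinct, so that each profile has one of the eigenvalues. Its Bäcklund transform $q$ solves Eq. (8) with $\|q\|^2=D_G$. The Strichartz estimate gives $\int\|q\|_\infty^4ds\le CD_G^2$ on intervals of length $c/D_G^2$. Hence

$$\langle\|q\|_\infty^4\rangle\le C\left(D_G^4+D_G^2/\tau\right).$$

By Eq. (10), $F_j$ differs from its value on a soliton by at most $C(D_G+\|q\|_\infty+\|q\|_\infty^3)$. The average of this quantity is $O(D_G+\tau^{-1/4})$. The same error bound applies to the lower estimate on $\int|W_G|^6$, because $|W|^6\ge|w^0|^6-6|w^0|^5|W-w^0|$.

For a soliton centered at the origin, $A=\frac a2{\rm sech}^2ax$ and $B=-a^2{\rm sech}^2ax$. Evaluating Eq. (15), applying the averaging principle, and letting $\tau\to\infty$, we obtain

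$$\begin{aligned}\dot a_j&=-\frac{2a_jv_j}{r_j}-\frac{8}{15}\lambda a_j^5+O(\mu),\qquad \dot v_j=-r_j-\frac{2a_j^2}{3r_j}+O(\mu),\\ \dot M&\le-\frac{16}{15}\lambda\sum_jr_j^2a_j^5+C\mu .\end{aligned}\tag{17}$$

We next show that the $r_j$ are distinct at almost every time. This is the mechanism of shell formation. Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. If the assertion failed, there would thus be a time at which the averaging principle applies and a maximal set $S$ of at least two indices shares the radius $R$, the velocity $v$, and the acceleration $\dot v$. At this time $|z_j-a_j^0|\le\varepsilon$.

Consider a group contained in $S$, and assume for the moment that its defect is zero. In the frame moving with velocity $v$, its profile $W$ is a multisoliton with all constituents at rest. Define

$$\beta_j=-{\rm Im}\,z_j'[iW_x],$$

which is $R$ times the inward acceleration due to curvature. Equation (15) gives

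$$-R({\rm Im}\,F_j+R)=\beta_j+O(\varepsilon+\lambda).$$

Put $J={\rm Im}(\bar WW_x)$ and $\sigma={\rm Im}(\bar W_xW_{xx})-3nJ$. The trace formulas [19,21] read

$$\int J\,dx=2\sum a_jv_j,\qquad \int\sigma\,dx=2\sum a_jv_j(v_j^2-a_j^2),$$

up to terms quadratic in a perturbation of the multisoliton. We differentiate them at $v_j=0$ in the direction $iW_x$. In this direction $n$ varies by $-2J$, and $J$ varies by $\frac12n_{xx}-2|W_x|^2$. Using $n|W_x|^2=J^2+\frac14n_x^2$, we find

$$\sum a_j\beta_j=\int|W_x|^2dx,\qquad \sum a_j^3\beta_j=\int\left(6n|W_x|^2-|W_{xx}|^2\right)dx .\tag{18}$$

Two further trace formulas are

$$E_2=\int\left(|W_x|^2-n^2\right)dx=-\tfrac23\sum a_j^3,$$

$$E_4=\int\left(|W_{xx}|^2-6n|W_x|^2-n_x^2+2n^3\right)dx=\tfrac25\sum a_j^5 .$$

Equation (8) has the local conservation laws $n_s+J_x=0$, $J_s+\Theta_x=0$, and $\sigma_s+\Pi_x=0$, with

$$\Theta=|W_x|^2-\tfrac12n^2-\tfrac14n_{xx},$$

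$$\Pi=|W_{xx}|^2-\tfrac14(|W_x|^2)_{xx}-\tfrac32J^2-3n\Theta-\tfrac12n^3-\tfrac38n_x^2 .$$

The last law follows by combining

$$\partial_s{\rm Im}(\bar W_xW_{xx})=-\partial_x\left[|W_{xx}|^2-\tfrac14(|W_x|^2)_{xx}\right]+3n_x|W_x|^2,$$

$$\partial_s(nJ)=-\partial_x\left[\tfrac12J^2+n\Theta+\tfrac16n^3+\tfrac18n_x^2\right]+n_x|W_x|^2 .$$

Integration by parts gives

$$\int\Pi\,dx=\int\left(|W_{xx}|^2-\tfrac92n|W_x|^2-\tfrac34n_x^2+n^3\right)dx .$$

Comparing coefficients, we can rewrite Eq. (18) as

$$\begin{aligned}\sum a_j\beta_j&=-E_2+2\int\Theta\,dx,\\ \sum a_j^3\beta_j&=\tfrac53E_4+4\int J^2dx-\tfrac83\int\Pi\,dx+\tfrac23\int(n_x^2-n^3)\,dx .\end{aligned}\tag{19}$$

Three of these integrals average to zero, uniformly in the positions and phases of the solitons. Since the defect is minimal at $W$, Eq. (9) gives $W=-\sum_j(\phi_{j,1}^2+\bar\phi_{j,2}^2)$. By Eqs. (3) and (11), $W$ and its derivatives are therefore bounded by a multiple of

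$$p(x)=\sum_je^{-a_j|x-X_j|},$$

where the $X_j$ are constant. The conservation laws give $|\langle\Theta\rangle_x|\le Cp/\tau$, so $|\langle\Theta\rangle|\le C\min(p,1/\tau)$. Thus $\langle\int\Theta\,dx\rangle=O(\tau^{-1}\ln\tau)$, and the same holds for $\Pi$. The last integral in Eq. (19) is the derivative of a bounded quantity, by the interaction Morawetz identity [24]:

$$\frac{d}{ds}\int J(x)\int_{-\infty}^xn(y)\,dy\,dx=\frac12\int(n_x^2-n^3)\,dx .$$

Discarding the nonnegative term $4\int J^2dx$, we obtain

$$\sum a_j\langle\beta_j\rangle=\tfrac23\sum a_j^3+O(\tau^{-1}\ln\tau),\qquad \sum a_j^3\langle\beta_j\rangle\ge\tfrac23\sum a_j^5-O(\tau^{-1}\ln\tau).\tag{20}$$

No nonresonance condition has been used. This matters because the frequencies of the sech profile are commensurate.

Fix $\tau$ so that $\tau^{-1}\ln\tau\le\varepsilon$, and take $\lambda_0\le\varepsilon$. Equation (20) then holds with $-R({\rm Im}\,F_j+R)$ in place of $\beta_j$ and with errors $O(\varepsilon)$. It remains true for all defects $D_G\le D_*$ if $D_*$ is small enough. Otherwise we could take counterexamples with defects tending to zero and repeat the compactness argument above. They would decompose into multisolitons, and Eq. (20), which is additive over groups, would be violated for one of these.

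We sum over the groups in $S$ and apply the averaging principle. The common value $\beta=-R(\dot v+R)$ must satisfy

$$\beta\sum_Sa_j=\tfrac23\sum_Sa_j^3+O(\varepsilon),\qquad \beta\sum_Sa_j^3\ge\tfrac23\sum_Sa_j^5-O(\varepsilon).$$

The constants here depend only on the $a_j^0$. On the other hand,

$$\sum_Sa_j\sum_Sa_j^5-\Big(\sum_Sa_j^3\Big)^2=\sum_{j<k}a_ja_k(a_j^2-a_k^2)^2$$

is bounded away from zero. For small $\varepsilon$ this is a contradiction. Solitons of different amplitudes cannot share one acceleration, however strongly they overlap.

Equation (17) therefore holds almost everywhere. It gives

$$\frac{d}{dt}\left(2a_jr_j^2\right)=-\frac{16}{15}\lambda r_j^2a_j^5+O(\mu),$$

and hence $\dot\mu\le C\mu$. The singular part of the derivative of $\mu$ is nonpositive, because $M$ decreases. Gronwall's inequality yields $0\le\mu\le C\mu_0$. With $m_j=2a_jr_j^2$, the first two equations in (17) are Eq. (5) up to errors $O(\mu_0)$, and Eq. (12) follows up to the stopping time.

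At that time, the finite-$h$ bounds on $z_j$ and $r_j$, the monotonicity of $M$, and Eq. (14) show that $D$ and the sum in Eq. (12) are at most $C\mu_0+o(1)$. For small $\mu_0$ they cannot reach $D_*$ or $\eta$. This proves Eq. (12) on the whole interval.

It remains to pass through the implosions. By Eq. (4), the estimate applies to all $K$ shells with $t_0=0$, $\mu_0=0$, and any $t_1<T_1$. Thus $\mu\to0$ for $t<T_1$. For $0<t<T_1$ the profiles are $K$ solitons that carry all the atoms, which proves Eq. (6).

Now take $t_1\in(T_1,T_2)$ and choose $\rho$ for the shells $2,\dots,K$. Choose $t_0<T_1$ so close to $T_1$ that $R_1(t_0)<\rho/2$. At $t_0$, the new function $w$ is within $o(1)$ in $L^2$ of a sum of $K-1$ widely separated solitons. Its $\Delta$ tends to the product of theirs. By Rouché's theorem their eigenvalues persist, and by Eq. (11) the centers lie at the corresponding solitons.

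The estimate therefore applies with $\mu_0=m_1(t_0)$. Since $m_1(t_0)\to0$ as $t_0\to T_1$, the errors in Eq. (12) vanish on $[T_1,t_1]$, and Eq. (6) holds there. The same argument carries the solution past $T_2,\dots,T_{K-1}$. For $t\ge T_K$, we have $\limsup M(t)\le m_K(t_0)$ for every $t_0$ just below $T_K$, so $M\to0$. The convergence of $M$ is uniform because $M$ is monotone and its limit is continuous and eventually zero. The theorem is proved.

These implosions should be distinguished from weak collapse. In our limit $|g|\sim h^{-3/2}$, so the weak-collapse estimate $L_3^{1/2}/g^2$ for the fractional loss [6] is $O(h^{5/2})$. Each implosion found here removes a finite fraction of the atoms, and that fraction becomes independent of $L_3$ as $\lambda\to0$. Since multisolitons exist for any distinct $a_j^0$, every finite decreasing sequence of step heights occurs. Equation (5) also shows that the shells do not fall freely. Their self-acceleration $m_j^2/(6R_j^5)$ separates them and dominates near the center.

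The theorem has definite limits. It concerns thin layers that are reflectionless up to a vanishing fraction of the atoms, and it does not cover the filled Thomas-Fermi cloud simulated in Ref. [7]. The limit $h\to0$ is taken before $\lambda\to0$, and we give no rate of convergence. Spherical symmetry is assumed, although ring solutions are in general unstable to symmetry-breaking perturbations [25]. The small, rapid bursts of Ref. [7] are not resolved; the proof shows only that, in this limit, they cannot alter the staircase.

In conclusion, we have proved that a single layer of attractive BEC can produce any prescribed number of shells and of successive implosions. The Zakharov-Shabat eigenvalues of the layer determine how many shells form, when each reaches the center, and how many atoms it removes.

---

[1] Yu. Kagan, A. E. Muryshev, and G. V. Shlyapnikov, Phys. Rev. Lett. **81**, 933 (1998).

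[2] J. M. Gerton *et al.*, Nature **408**, 692 (2000).

[3] E. A. Donley *et al.*, Nature **412**, 295 (2001).

[4] C. Eigen *et al.*, Phys. Rev. X **6**, 041058 (2016).

[5] V. E. Zakharov and E. A. Kuznetsov, Sov. Phys. JETP **64**, 773 (1986).

[6] S. J. Morris *et al.*, arXiv:2411.19948.

[7] H. Saito and M. Ueda, Phys. Rev. Lett. **86**, 1406 (2001).

[8] L. Bergé and J. Juul Rasmussen, arXiv:physics/0012004.

[9] W. Ruffenach, arXiv:2607.18788.

[10] L. M. Degtyarev, V. E. Zakharov, and L. I. Rudakov, Sov. Phys. JETP **41**, 57 (1975).

[11] G. Fibich, N. Gavish, and X.-P. Wang, Physica D **231**, 55 (2007).

[12] F. Merle, P. Raphaël, and J. Szeftel, Duke Math. J. **163**, 369 (2014).

[13] J. Holmer, G. Perelman, and S. Roudenko, Trans. Amer. Math. Soc. **367**, 3847 (2015). For a recent construction of ring blow-up solutions, see arXiv:2612.28064.

[14] P. Antonelli and C. Sparber, Commun. Partial Differ. Equ. **35**, 2310 (2010).

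[15] R. A. Carollo *et al.*, Nature **606**, 281 (2022); F. Jia *et al.*, Phys. Rev. Lett. **129**, 243402 (2022).

[16] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[17] D. Luo *et al.*, Phys. Rev. Lett. **125**, 183902 (2020).

[18] Y. Kodama and A. Hasegawa, IEEE J. Quantum Electron. **23**, 510 (1987); O. V. Marchukov *et al.*, arXiv:1904.10853. For splitting by a spatially modulated nonlinearity, see the review by Y. V. Kartashov, B. A. Malomed, and L. Torner, arXiv:1010.2254.

[19] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[20] D. J. Kaup, SIAM J. Appl. Math. **31**, 121 (1976); Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[21] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[22] T. Mizumachi and D. Pelinovsky, Int. Math. Res. Not. **2012**, 2034 (2012). The use of the Bäcklund transformation to control $L^2$ perturbations of a soliton is due to these authors.

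[23] T. Tao, *Nonlinear Dispersive Equations* (American Mathematical Society, 2006); Y. Tsutsumi, Funkcial. Ekvac. **30**, 115 (1987).

[24] F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009).

[25] G. Baruch, G. Fibich, and N. Gavish, arXiv:0907.2016.
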